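\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\shp}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Relations among $\omega$-deformed multiple zeta values]
{An elementary proof of the double shuffle and extended double Ohno relations
for $\omega$-deformed multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeyama showed that his $\omega$-deformed multiple zeta values satisfy
the double shuffle relations and the extended double Ohno relations.
His proof of the latter rests on the hyperbolic gamma function and
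a hyperbolic Saalsch\"utz formula.
We prove both results using no special function other than the exponential.
The main analytic tool is the fact that a periodic entire function of
polynomial growth is constant.
We also show that the extended double Ohno relations are
linear consequences of the ordinary Ohno relations.
\end{abstract}
\maketitle

\section{Introduction}

By an \textit{index} we mean a non-empty sequence $\bk=(k_{1},\ldots,k_{r})$
of positive integers.
Its weight is $|\bk|=k_{1}+\cdots+k_{r}$, and it is \textit{admissible} when $k_{r}\ge2$.
In that case the series
\begin{align*}
\zeta(\bk)=\sum_{0<m_{1}<\cdots<m_{r}}\frac{1}{m_{1}^{k_{1}}\cdots m_{r}^{k_{r}}}
\end{align*}
converges to a \textit{multiple zeta value} (MZV).
Replacing each factor $1/m^{k}$ by $(1-q)^{k}q^{(k-1)m}/(1-q^{m})^{k}$
gives the Bradley--Zhao $q$-analogue ($q$MZV).
In \cite{T}, Takeyama found another deformation,
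the \textit{$\omega$-deformed multiple zeta value} ($\omega$MZV)
\begin{align}
\zeta_{\omega}(\bk)=(2\pi i\omega)^{|\bk|}
\prod_{j=1}^{r}\int_{-\epsilon+i\mathbb{R}}\frac{dt_{j}}{e^{2\pi it_{j}}-1}
\prod_{j=1}^{r}
\frac{e^{2\pi i\omega(k_{j}-1)(t_{1}+\cdots+t_{j})}}
{(1-e^{2\pi i\omega(t_{1}+\cdots+t_{j})})^{k_{j}}},
\label{eq:zeta-omega}
\end{align}
where $\epsilon>0$ is small.
These numbers are values of a linear map $Z_{\omega}$ on a space of words
which carries a shuffle product, a harmonic product and an involution $\sigma$.
The two main results of \cite{T} state the following for $0<\omega<2$.
\begin{itemize}
\item[(I)] The map $Z_{\omega}$ is invariant under $\sigma$ and multiplicative for
both products. In particular it satisfies the double shuffle relations
\cite[Section 4]{T}.
\item[(II)] The numbers $\zeta_{\omega}(\bk)$ satisfy the extended double Ohno relations
\cite[Theorem 5.1]{T}.
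\end{itemize}
The relations in (II) were discovered for MZVs and $q$MZVs by
Hirose, Sato and Seki \cite{HSS}.
They include the Ohno relations \cite{O, Bradley} and
the double Ohno relations \cite{HMOS}.

Statement (II) is the harder one, and the only earlier proof we know is that of \cite{T}.
It carries the connected sum method of \cite{SY, HSS} over to integrals.
The connector is built from seven hyperbolic gamma functions \cite{R},
whose asymptotics are needed to control the connected integrals.
The initial value is found by degenerating
a hyperbolic Saalsch\"utz formula from \cite{BRS}.

Here we prove (I) and (II) by elementary complex analysis.
There is no connector or hypergeometric evaluation,
and all generating series remain formal.
No result from the papers cited is assumed.
The proof covers every $\omega>0$, a range also considered in \cite{T2}.

We first express $Z_{\omega}(w)$ as the limit of a holomorphic function
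which interpolates a truncated $q$-sum with $q=e^{-2\pi i\omega}$.
This function is determined by a difference equation, an initial value and polynomial growth,
so identities can be checked by taking differences.
The harmonic product relations, for instance, become the Leibniz rule.
Statement (II) then takes three steps.
\begin{enumerate}
\item A computation with differences gives a second expression for $\zeta_{\omega}(\bk)$
(Proposition \ref{prop:MSW}).
\item Together with (I), this gives the Ohno relations by a substitution
(Theorem \ref{thm:Ohno}).
\item Any linear map satisfying the Ohno relations satisfies
the extended double Ohno relations (Proposition \ref{prop:reduction}).
\end{enumerate}

Several ideas come from earlier work.
Step (1) proves a version with complex upper limit of
Tsuruta's $q$-analogue \cite{Tsuruta} of the Maesaka--Seki--Watanabe formula \cite{MSW}.
Takeyama and Tsuruta \cite{TT} derived the duality of $q$MZVs from
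that $q$-analogue by a limit and a resummation.
The constant term of Theorem \ref{thm:Ohno} is obtained along the same route.
Step (2) adapts the way in which Ihara, Kaneko and Zagier \cite{IKZ} deduce
the Ohno relations from duality and the extended double shuffle relations;
see \cite{T3} for related results on $q$MZVs.
Step (3) extends the argument by which Hirose, Murahara, Onozuka and Sato
\cite[Section 2]{HMOS} obtained the double Ohno relations.
To our knowledge the extension is new, even for MZVs.
Truncated harmonic sums were interpolated by Kawashima \cite{K},
and Okuda and Ueno \cite{OU} proved the Ohno relations by
a periodicity argument in a different variable.
Our summation operator is a variant of N\"orlund's classical one \cite{N}.
In (I), the proof of the $\sigma$-invariance is Takeyama's,
and the identity linking the two products is due to Satoh.
Both are short, and we include them.

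Section \ref{sec:prelim} fixes the algebraic notation.
Section \ref{sec:omega} recalls the $\omega$MZVs and writes them as limits of nested sums.
Statements (I) and (II) are proved in Sections \ref{sec:DS} and \ref{sec:EDO}, respectively.

\section{Preliminaries}\label{sec:prelim}

Linear and bilinear maps are extended to formal power series in the usual way.
Homomorphisms and anti-homomorphisms of power series rings are
understood to be continuous and to fix the central variables $\xi,\eta,X$.

\subsection{Shuffle product and harmonic product}

Put $\mathfrak{H}=\mathbb{C}\langle A,B\rangle$,
$\mathfrak{H}^{1}=\mathbb{C}+B\mathfrak{H}$ and
$\mathfrak{H}^{0}=\mathbb{C}+B\mathfrak{H}A$.
Each word in $\mathfrak{H}^{1}$ is uniquely a product of \textit{blocks} $BA^{k}$ with $k\ge0$.
The shuffle product on $\mathfrak{H}$ and the harmonic product on $\mathfrak{H}^{1}$
are the bilinear products with unit $1$ such that
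\begin{align*}
wA\shp w'A&=(wA\shp w'+w\shp w'A+w\shp w')A,\\
wB\shp w'&=w\shp w'B=(w\shp w')B,\\
wBA^{k}\ast w'BA^{l}&=(w\ast w'BA^{l})BA^{k}+(wBA^{k}\ast w')BA^{l}+(w\ast w')BA^{k+l}.
\end{align*}
Thus the harmonic product of two words is the sum over all interleavings of their blocks,
where a block $BA^{k}$ of one word may merge with a block $BA^{l}$ of the other
to form $BA^{k+l}$.
Let $\sigma$ be the anti-automorphism of $\mathfrak{H}$ exchanging $A$ and $B$.
The space $\mathfrak{H}^{0}$ is stable under $\ast$ and $\sigma$.

\begin{lem}[Satoh; see {\cite[Proposition 2.1]{T}}]\label{lem:Satoh}
For $w,w'\in\mathfrak{H}^{0}$ we have $w\shp w'=\sigma(\sigma(w)\ast\sigma(w'))$.
\end{lem}

\begin{proof}
The product $w\diamond w'=\sigma(\sigma(w)\shp\sigma(w'))$ satisfies
$Aw\diamond w'=w\diamond Aw'=A(w\diamond w')$ and
$Bw\diamond Bw'=B(w\diamond Bw'+Bw\diamond w'+w\diamond w')$. Hence
\begin{align*}
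BA^{k}w\diamond BA^{l}w'=
BA^{k}(w\diamond BA^{l}w')+BA^{l}(BA^{k}w\diamond w')+BA^{k+l}(w\diamond w').
\end{align*}
This recursion lists the same interleavings, starting from the left.
So $\diamond$ agrees with $\ast$ on $\mathfrak{H}^{1}$.
\end{proof}

\subsection{Ohno relations and extended double Ohno relations}

Put $\mathfrak{h}=\mathbb{Q}\langle x,y\rangle$.
The words $z_{\bk}=yx^{k_{1}-1}\cdots yx^{k_{r}-1}$ with $\bk$ admissible
form a basis of $y\mathfrak{h}x$.
Let $\tau_{0}$ be the anti-automorphism exchanging $x$ and $y$;
it sends $z_{\bk}$ to the word of the dual index.
Let $\theta_{\xi}$ be the automorphism of $\mathfrak{h}[[\xi]]$ given by
\begin{align*}
\theta_{\xi}(x)=x,\qquad\theta_{\xi}(y)=y(1-\xi x)^{-1}.
\end{align*}
A $\mathbb{Q}$-linear map $\mathcal{Z}:y\mathfrak{h}x\to\mathbb{C}$
satisfies the \textit{Ohno relations} if
\begin{align}
\mathcal{Z}(\theta_{\xi}(w))=\mathcal{Z}(\theta_{\xi}\tau_{0}(w))
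\qquad(w\in y\mathfrak{h}x).
\label{eq:Ohno}
\end{align}

The generating series of the double Ohno sums of $\mathcal{Z}$ is
$\Omega=\mathcal{Z}\theta_{\xi}\theta_{\eta}$. Explicitly,
\begin{align*}
\Omega(z_{\bk})=
\sum_{\boldsymbol{m},\boldsymbol{n}\in\mathbb{Z}_{\ge0}^{r}}
\mathcal{Z}(z_{\bk+\boldsymbol{m}+\boldsymbol{n}})\,
\xi^{m_{1}+\cdots+m_{r}}\eta^{n_{1}+\cdots+n_{r}}.
\end{align*}
We embed $\mathfrak{h}[[X]]$ in $\mathfrak{h}[[\xi,\eta]]$ by $X=\xi\eta$,
and let $\tau$ be the anti-automorphism of $\mathfrak{h}[[X]]$ with
\begin{align*}
\tau(x)=(1+yxX)^{-1}y,\qquad\tau(y)=x(1+yxX).
\end{align*}
The \textit{extended double Ohno relations} for $\mathcal{Z}$ are the identities
\begin{align}
\Omega(ywx)=\Omega(y\tau(w)x)\qquad(w\in\mathfrak{h}[[X]])
\label{eq:EDO}
\end{align}
in $\mathbb{C}[[\xi,\eta]]$.
In \cite{T} they are stated for $w$ in the subring generated by
$x,y,X$ and $(1+yxX)^{-1}$.

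\section{$\omega$-deformed multiple zeta value}\label{sec:omega}

\subsection{Definition}

Let $\omega>0$. We write $q^{t}=e^{-2\pi i\omega t}$ and
\begin{align*}
K(t)=\frac{1}{1-e^{-2\pi it}},\qquad
g(t)=\frac{1}{1-q^{t}}=K(\omega t),\qquad
h(t)=\frac{q^{t}}{1-q^{t}}=-K(-\omega t).
\end{align*}
Then $K(t)+K(-t)=1$ and $g=1+h$.
The function $K$ has residue $1/(2\pi i)$ at each integer and
tends to $1$ as $\im t\to-\infty$.
If $\re t$ stays in a compact subset of $\mathbb{R}\setminus\mathbb{Z}$, then
\begin{align}
|K(t)|\le C\min(1,e^{-2\pi\im t}).
\label{eq:K-bound}
\end{align}
So for $0<\delta<2\pi$ the function $|K(t)|e^{\delta\im t}$
decays exponentially as $\im t\to\pm\infty$.
The symbol $\int_{(c)}$ denotes integration along the line $\re t=c$ \textit{downwards},
from $c+i\infty$ to $c-i\infty$.

\begin{definition}
The linear map $Z_{\omega}:\mathfrak{H}^{0}\to\mathbb{C}$ is given by $Z_{\omega}(1)=1$ and
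\begin{align}
Z_{\omega}(BA^{k_{1}}\cdots BA^{k_{r}})=
\prod_{j=1}^{r}\int_{(\epsilon)}K(t_{j})\,dt_{j}\,
\prod_{j=1}^{r}h(s_{j})^{k_{j}},
\qquad s_{j}=t_{1}+\cdots+t_{j},
\label{eq:def-Z}
\end{align}
where $k_{1},\ldots,k_{r-1}\ge0$, $k_{r}\ge1$ and $0<\epsilon<\min(1,1/(r\omega))$.
\end{definition}

\begin{prop}\label{prop:convergence}
The integral \eqref{eq:def-Z} converges absolutely, is independent of $\epsilon$,
and is a real-analytic function of $\omega>0$.
\end{prop}

\begin{proof}
Put $\delta=\pi\min(1,\omega)$.
By \eqref{eq:K-bound} we have $|h(s_{j})|\le C\min(1,e^{\delta\im s_{j}})$.
As $k_{r}\ge1$, the integrand is bounded by a constant multiple of
$\prod_{j}|K(t_{j})|e^{\delta\im t_{j}}$.
This gives convergence and allows us to move the lines by Cauchy's theorem.

Now fix $\epsilon$ and $\delta$, and replace $\omega$ by a complex number $\omega'$ close to it.
The bound for $h(s_{j})$ persists uniformly in $\omega'$.
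For $|\im s_{j}|\le1$ this follows from continuity,
and for $|\im s_{j}|\ge1$ from $\im(\omega's_{j})/\im s_{j}\ge\omega/2$.
Hence the integral is holomorphic in $\omega'$.
\end{proof}

Let $\iota:\mathfrak{h}\to\mathfrak{H}$ be the homomorphism with
$\iota(x)=A$ and $\iota(y)=B(1+A)$.
Changing $t_{j}$ to $-t_{j}$ in \eqref{eq:zeta-omega} gives
\begin{align}
\zeta_{\omega}(\bk)=(2\pi i\omega)^{|\bk|}Z_{\omega}(\iota(z_{\bk})).
\label{eq:zeta-Z}
\end{align}
We regard $\zeta_{\omega}$ as a linear map on $y\mathfrak{h}x$ through
$z_{\bk}\mapsto\zeta_{\omega}(\bk)$.

\begin{rem}
The paper \cite{T} works in $\mathbb{Q}[\hbar]\langle a,b\rangle$.
The substitution $\hbar\mapsto2\pi i\omega$, $a\mapsto2\pi i\omega A$, $b\mapsto B$
sends its module $\widehat{\mathfrak{H}^{0}}$ into $\mathfrak{H}^{0}$,
and turns its two products and its involution into $\shp$, $\ast$ and $\sigma$.
The map $Z_{\omega}$ of \cite{T} is this substitution followed by \eqref{eq:def-Z},
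again by $t_{j}\mapsto-t_{j}$.
Hence the theorems below contain those of \cite{T}.
\end{rem}

\subsection{Indefinite sums}

Consider a domain in $\mathbb{C}$ or $\mathbb{C}^{2}$ defined by conditions on the real parts.
We call a holomorphic function on it \textit{tame} if it has at most polynomial growth
whenever the real parts range over a compact set of allowed values.
For example, $g$ and $h$ are tame on $0<\re t<1/\omega$.
Put $\Delta F(t)=F(t+1)-F(t)$.
The next lemma gives a meaning to $\sum_{0<m<t}f(m)$ for complex $t$.

\begin{lem}\label{lem:sum}
Let $L>0$.
\begin{enumerate}
\item[(i)] A tame function $F$ on $0<\re t<L+1$ is determined by $F(1)$ and
by the function $\Delta F$ on $0<\re t<L$.
\item[(ii)] If $f$ is tame on $0<\re t<L$, there is a tame function $Sf$ on $0<\re t<L+1$
with $\Delta Sf=f$ and $Sf(1)=0$.
For $0<c<\min(1,L)$ and $c<\re t<c+1$ it is given by
\begin{align}
Sf(t)=\int_{(c)}\frac{K(s)K(t-s)}{K(t)}f(s)\,ds.
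\label{eq:S}
\end{align}
\item[(iii)] If $f(t,N)$ is tame on $0<\re t<\re N<L$, then $Sf$, taken in the variable $t$,
is tame on $\{0<\re N<L,\ 0<\re t<\re N+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\Delta F=0$, then $F$ extends to a periodic entire function of polynomial growth.
By Liouville's theorem it is a polynomial, hence a constant.

(ii) The kernel in \eqref{eq:S} equals
\begin{align*}
K(s)-K(s-t)=K(t-s)-K(-s).
\end{align*}
It has period $1$ in $t$ and vanishes at $t=1$.
By \eqref{eq:K-bound} it is $O(\min(1,e^{2\pi(|\im t|-|\im s|)}))$.
So the integral is a tame function $F_{c}$ on $c<\re t<c+1$ with $F_{c}(1)=0$.
By Cauchy's theorem the functions $F_{c}$ agree on overlaps,
and they define a tame function $F$ on $0<\re t<\min(1,L)+1$.
If $c<\re t<c'<\min(1,L)$, the only pole between the lines $\re s=c$ and $\re s=c'$ is $s=t$.
Therefore
\begin{align*}
F(t)-F(t+1)=\Bigl(\int_{(c)}-\int_{(c')}\Bigr)(K(s)-K(s-t))f(s)\,ds=-f(t).
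\end{align*}
When $L>1$, this equation continues $F$ to the whole strip.

(iii) Locally we have $Sf(t,N)=F_{c}(t-m,N)+\sum_{j=1}^{m}f(t-j,N)$,
where $c$ and the integer $m\ge0$ can be kept fixed
while $(\re t,\re N)$ varies in a small open set.
Each term is tame in $(t,N)$, the first by the bound on the kernel.
\end{proof}

By (i), the operator $S$ is linear and compatible with decreasing $L$.
We define nested sums by
$S[f_{1}]=Sf_{1}$ and $S[f_{1},\ldots,f_{r}]=S(f_{r}\cdot S[f_{1},\ldots,f_{r-1}])$.
From now on, $N\to-i\infty$ means that $\im N\to-\infty$
with $\re N$ fixed in the interval $(0,\min(1,1/\omega))$.

\begin{prop}\label{prop:limit}
Let $k_{1},\ldots,k_{r-1}\ge0$ and $k_{r}\ge1$.
For each $j$, let $f_{j}(t)$ be either $h(t)^{k_{j}}$ or $g(N-t)h(t)^{k_{j}}$,
viewed on $0<\re t<\re N$. Then
\begin{align*}
\lim_{N\to-i\infty}S[f_{1},\ldots,f_{r}](N)=Z_{\omega}(BA^{k_{1}}\cdots BA^{k_{r}}).
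\end{align*}
\end{prop}

\begin{proof}
Take $0<\epsilon<(\re N)/r$.
Formula \eqref{eq:S} says that $K\cdot Sf$ is the convolution of $Kf$ with $K$.
Applying it with $c=r\epsilon,\ldots,2\epsilon,\epsilon$, we get
\begin{align*}
S[f_{1},\ldots,f_{r}](N)=
\prod_{j=1}^{r}\int_{(\epsilon)}K(t_{j})\,dt_{j}\,
\frac{K(N-s_{r})}{K(N)}\prod_{j=1}^{r}f_{j}(s_{j}).
\end{align*}
The integrand is that of \eqref{eq:def-Z} multiplied by $K(N-s_{r})/K(N)$ and
by some of the factors $g(N-s_{j})$.
By \eqref{eq:K-bound} these extra factors are uniformly bounded for $\im N\le0$,
and they tend to $1$ pointwise.
The claim follows by dominated convergence.
\end{proof}

Define $H_{w}$, linearly in $w\in\mathfrak{H}^{1}$, by $H_{1}=1$ and
$H_{BA^{k_{1}}\cdots BA^{k_{r}}}=S[h^{k_{1}},\ldots,h^{k_{r}}]$.
These functions are tame on $0<\re t<1/\omega+1$ and satisfy
\begin{align}
\Delta H_{wBA^{k}}=h^{k}H_{w},\qquad H_{wBA^{k}}(1)=0.
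\label{eq:H-difference}
\end{align}
Proposition \ref{prop:limit} gives
\begin{align}
\lim_{N\to-i\infty}H_{w}(N)=Z_{\omega}(w)\qquad(w\in\mathfrak{H}^{0}).
\label{eq:H-limit}
\end{align}

\section{Double shuffle relations}\label{sec:DS}

\subsection{Harmonic product relations}

\begin{thm}\label{thm:harmonic}
For $w,w'\in\mathfrak{H}^{0}$ we have $Z_{\omega}(w\ast w')=Z_{\omega}(w)Z_{\omega}(w')$.
\end{thm}

\begin{proof}
We show that $H_{w}H_{w'}=H_{w\ast w'}$ for all words in $\mathfrak{H}^{1}$,
by induction on the total number of blocks.
This is clear if one word is empty.
The rule $\Delta(FG)=G\Delta F+F\Delta G+\Delta F\,\Delta G$ and \eqref{eq:H-difference} give
\begin{align*}
\Delta(H_{wBA^{k}}H_{w'BA^{l}})=
h^{k}H_{w}H_{w'BA^{l}}+h^{l}H_{wBA^{k}}H_{w'}+h^{k+l}H_{w}H_{w'}.
\end{align*}
By induction the right side is $\Delta H_{wBA^{k}\ast w'BA^{l}}$.
The two functions being compared vanish at $1$, so they agree by Lemma \ref{lem:sum} (i).
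Now apply \eqref{eq:H-limit}.
\end{proof}

\subsection{Duality and double shuffle relations}

\begin{thm}\label{thm:duality}
For $w\in\mathfrak{H}^{0}$ we have $Z_{\omega}(\sigma(w))=Z_{\omega}(w)$.
\end{thm}

\begin{proof}
We follow \cite[Section 4.2]{T}.
For $0<\re s<1/\omega$ and $0<\epsilon<1$,
the integral $I=\int_{(\epsilon)}K(t)q^{st}\,dt$ converges.
Moving the line one unit to the right gives $I=q^{s}+q^{s}I$, so $I=h(s)$.

Let $w=c_{1}\cdots c_{n}$ with $c_{j}\in\{A,B\}$, $c_{1}=B$ and $c_{n}=A$,
and let $0<\epsilon<\min(1,1/(n\omega))$.
Inserting the integral $I$ for each factor $h$ in \eqref{eq:def-Z},
we obtain an integral with one variable for each letter:
\begin{align*}
Z_{\omega}(w)=\prod_{j=1}^{n}\int_{(\epsilon)}K(t_{j})\,dt_{j}
\prod_{\substack{j<l\\ c_{j}=B,\ c_{l}=A}}q^{t_{j}t_{l}}.
\end{align*}
The last product has modulus $\prod_{j}e^{2\pi\omega\epsilon m_{j}\im t_{j}}$,
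where $m_{j}$ counts its factors involving $t_{j}$.
Since $1\le m_{j}<n$, the integral converges absolutely and Fubini's theorem applies.
Renaming $t_{j}$ as $t_{n+1-j}$ turns it into the integral for $\sigma(w)$.
\end{proof}

Lemma \ref{lem:Satoh} and the last two theorems give the rest of (I).

\begin{thm}[Double shuffle relations]
For $w,w'\in\mathfrak{H}^{0}$ we have
\begin{align*}
Z_{\omega}(w\shp w')=Z_{\omega}(w)Z_{\omega}(w')=Z_{\omega}(w\ast w').
\end{align*}
\end{thm}

\section{Extended double Ohno relations}\label{sec:EDO}

\begin{thm}[Extended double Ohno relations]\label{thm:EDO}
For every $\omega>0$, the map $\mathcal{Z}=\zeta_{\omega}$ satisfies \eqref{eq:EDO}.
\end{thm}

The three subsections below carry out the three steps listed in the introduction.
Only the first involves analysis.

\subsection{A formula of Maesaka--Seki--Watanabe type}

Let $\rho:\mathfrak{h}\to\mathfrak{H}$ be the homomorphism with
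$\rho(x)=(1+B)A$ and $\rho(y)=B$.

\begin{prop}\label{prop:MSW}
For $w\in y\mathfrak{h}x$ we have $Z_{\omega}(\iota(w))=Z_{\omega}(\rho(w))$.
\end{prop}

Both sides are real-analytic in $\omega$ by Proposition \ref{prop:convergence},
so we may assume in this subsection that $\omega<1$.
For words $w$ which are empty or begin with $y$,
define $P_{w}(t,N)$ recursively by $P_{1}=1$ and
\begin{align}
\Delta P_{wx}(t,N)=h(t)P_{w}(t+1,N),\qquad
\Delta P_{wy}(t,N)=g(N-t)P_{w}(t,N),
\label{eq:def-P}
\end{align}
with $P_{w}(1,N)=0$ for $w\ne1$.
Here $\Delta$ acts on $t$, and \eqref{eq:def-P} is imposed for $0<\re t<\re N<1/\omega$.
By Lemma \ref{lem:sum} this defines tame functions on
$\{0<\re N<1/\omega,\ 0<\re t<\re N+1\}$.
For instance, $P_{yxy}(t,N)$ interpolates
$\sum_{0<n_{1}\le n_{2}<n_{3}<t}g(N-n_{1})h(n_{2})g(N-n_{3})$.
For integral $N$, the next lemma is the formula of \cite{Tsuruta}.

\begin{lem}\label{lem:MSW}
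We have $P_{w}(N,N)=H_{\iota(w)}(N)$ for $0<\re N<1/\omega$.
\end{lem}

\begin{proof}
Fix $N$ with $0<\re N<1/\omega-1$, and write $P_{w}(t)=P_{w}(t,N)$ and $Q_{w}(t)=P_{w}(t,N+1)$.
We claim that, for $0<\re t<\re N$,
\begin{align}
Q_{w}(t+1)=P_{w}(t+1)-\frac{h(N)}{h(t)}\Delta P_{w}(t)
=P_{w}(t)+\frac{g(N)}{g(N-t)}\Delta P_{w}(t).
\label{eq:shift}
\end{align}
The last two expressions are equal because
\begin{align*}
\frac{h(N)}{h(t)}+\frac{g(N)}{g(N-t)}=
\frac{q^{N-t}-q^{N}}{1-q^{N}}+\frac{1-q^{N-t}}{1-q^{N}}=1.
\end{align*}
The claim is trivial for $w=1$. Suppose it holds for $w$.
Then, for $0<\re t<\re N+1$,
\begin{align}
Q_{wx}(t)&=P_{wx}(t)-h(N)P_{w}(t)\qquad(w\ne1),
\label{eq:shift-x}\\
Q_{wy}(t+1)&=P_{wy}(t)+g(N)P_{w}(t).
\label{eq:shift-y}
\end{align}
To see this we use Lemma \ref{lem:sum} (i).
Applying $\Delta$ to \eqref{eq:shift-x} gives
the first form of \eqref{eq:shift} multiplied by $h(t)$.
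Applying $\Delta$ to \eqref{eq:shift-y} gives the second form multiplied by $g(N-t)$.
At $t=1$, both sides of \eqref{eq:shift-x} vanish,
and \eqref{eq:shift-y} holds since $Q_{wy}(2)=g(N)Q_{w}(1)=g(N)P_{w}(1)$.
This proves both equations.
By \eqref{eq:def-P}, equation \eqref{eq:shift-x} at $t+1$ is
the first form of \eqref{eq:shift} for $wx$,
and \eqref{eq:shift-y} is the second form for $wy$.
So \eqref{eq:shift}--\eqref{eq:shift-y} hold for all $w$ by induction.

Put $F_{w}(N)=P_{w}(N,N)$.
It is tame on $0<\re N<1/\omega$, and $F_{w}(1)=0$ for $w\ne1$.
Set $t=N$ in \eqref{eq:shift-x} and \eqref{eq:shift-y}.
Since \eqref{eq:def-P} gives $Q_{wx}(N)=F_{wx}(N+1)-h(N)F_{w}(N+1)$, we obtain
\begin{align*}
\Delta F_{wx}=h\,\Delta F_{w}\quad(w\ne1),\qquad\Delta F_{wy}=gF_{w}
\end{align*}
on $0<\re N<1/\omega-1$.
By \eqref{eq:H-difference} and $g=1+h$,
the functions $H_{\iota(w)}$ satisfy the same equations and have the same values at $1$.
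Lemma \ref{lem:sum} (i) and induction now give $F_{w}=H_{\iota(w)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MSW}]
The first equation in \eqref{eq:def-P} can be written as $\Delta P_{wx}=h\,\Delta P_{w}+hP_{w}$.
Hence $P_{w}(\,\cdot\,,N)$ is a finite sum of nested sums,
and appending a letter to $w$ acts on each of them by
\begin{align*}
x:\quad S[f_{1},\ldots,f_{r}]&\longmapsto S[f_{1},\ldots,f_{r}h]+S[f_{1},\ldots,f_{r},h],\\
y:\quad S[f_{1},\ldots,f_{r}]&\longmapsto S[f_{1},\ldots,f_{r},g(N-\,\cdot\,)].
\end{align*}
Apart from the factors $g(N-\,\cdot\,)$,
these are the rules for multiplying a word on the right by $\rho(x)=A+BA$ and $\rho(y)=B$.
So, for a word $w\in y\mathfrak{h}x$, Proposition \ref{prop:limit} gives
$P_{w}(N,N)\to Z_{\omega}(\rho(w))$ as $N\to-i\infty$.
By Lemma \ref{lem:MSW} and \eqref{eq:H-limit},
the same limit equals $Z_{\omega}(\iota(w))$.
\end{proof}

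\subsection{Ohno relations}

We return to an arbitrary $\omega>0$.

\begin{thm}\label{thm:Ohno}
The map $\mathcal{Z}=\zeta_{\omega}$ satisfies the Ohno relations \eqref{eq:Ohno}.
\end{thm}

\begin{proof}
Put $E=(1+\xi BA)^{-1}\in\mathfrak{H}^{0}[[\xi]]$,
and let $\varphi$ be the endomorphism of $\mathfrak{H}[[\xi]]$ with
$\varphi(A)=A$ and $\varphi(B)=EB(1-\xi A)$. Then
\begin{align}
E\ast v=\varphi(v)E\qquad(v\in\mathfrak{H}^{1}[[\xi]]).
\label{eq:E}
\end{align}
Indeed, when $E=\sum_{n\ge0}(-\xi BA)^{n}$ is interleaved with a word $v$,
each gap between blocks of $v$ and each end of $v$ receives a factor $E$.
Each block of $v$ is either left alone or multiplied by $-\xi A$.

Consider the homomorphisms $\alpha=\varphi\iota\theta_{\xi}$ and $\beta=\varphi\rho\theta_{\xi}$.
From $1=E(1+\xi BA)$ we get $\varphi(1+B)=E(1+B)$ and $1-\xi E(1+B)A=E(1-\xi A)$. Therefore
\begin{align*}
\alpha(x)=A,\quad\alpha(y)=EB(1+A),\qquad
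\beta(x)=E(1+B)A,\quad\beta(y)=EBE^{-1}.
\end{align*}
Since $\sigma(E)=E$, the identity $\sigma\alpha(w)=E^{-1}\,\beta\tau_{0}(w)\,E$
holds for $w=x$ and $w=y$.
Both sides are anti-homomorphisms, so it holds for all $w$.
It is equivalent to $\sigma(\alpha(w)E)=\beta\tau_{0}(w)E$.
For $w\in y\mathfrak{h}x$, by \eqref{eq:E}, this reads
\begin{align*}
\sigma\bigl(E\ast\iota\theta_{\xi}(w)\bigr)=E\ast\rho\theta_{\xi}\tau_{0}(w).
\end{align*}
Apply $Z_{\omega}$, use Theorems \ref{thm:harmonic} and \ref{thm:duality},
and cancel the series $Z_{\omega}(E)$, whose constant term is $1$.
With Proposition \ref{prop:MSW} we find
\begin{align*}
Z_{\omega}(\iota\theta_{\xi}(w))=Z_{\omega}(\rho\theta_{\xi}\tau_{0}(w))
=Z_{\omega}(\iota\theta_{\xi}\tau_{0}(w)).
\end{align*}
For $w=z_{\bk}$, the coefficients of $\xi^{m}$ in $\theta_{\xi}(w)$ and $\theta_{\xi}\tau_{0}(w)$
involve only indices of weight $|\bk|+m$.
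So \eqref{eq:Ohno} follows from \eqref{eq:zeta-Z}.
\end{proof}

\subsection{Proof of extended double Ohno relations}

Theorem \ref{thm:EDO} follows from Theorem \ref{thm:Ohno} and the next proposition.

\begin{prop}\label{prop:reduction}
Every $\mathbb{Q}$-linear map $\mathcal{Z}:y\mathfrak{h}x\to\mathbb{C}$
satisfying \eqref{eq:Ohno} also satisfies \eqref{eq:EDO}.
\end{prop}

\begin{proof}
On $\mathfrak{h}[[\xi,\eta]]$ consider the anti-automorphism $T=\theta_{\xi}\tau_{0}\theta_{\eta}$
and the automorphism $U=\tau_{0}\theta_{\eta}\tau_{0}\theta_{\xi}$.
The maps $\theta_{\xi},\theta_{\eta},\tau_{0}$ preserve $(y\mathfrak{h}x)[[\xi,\eta]]$.
On this space \eqref{eq:Ohno} gives
$\mathcal{Z}\theta_{\xi}\tau_{0}=\mathcal{Z}\theta_{\xi}$,
$\mathcal{Z}\theta_{\eta}\tau_{0}=\mathcal{Z}\theta_{\eta}$ and
$\mathcal{Z}\tau_{0}=\mathcal{Z}$.
As $\theta_{\xi}$ and $\theta_{\eta}$ commute, we get $\Omega=\mathcal{Z}T=\mathcal{Z}U$ there.
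It is therefore enough to show that
\begin{align}
U(y\tau(w)x)=T(ywx)\qquad(w\in\mathfrak{h}[[X]]).
\label{eq:UT}
\end{align}

Put $D=1-\xi x-\eta y$. From the definitions,
\begin{align*}
T(x)&=y(1-\xi x)^{-1}, & T(y)&=(1-\eta T(x))^{-1}x=(1-\xi x)D^{-1}x,\\
U(x)&=(1-\eta y)^{-1}x, & U(y)&=y(1-\xi U(x))^{-1}=yD^{-1}(1-\eta y).
\end{align*}
Thus $U(y)=T(x)G$ and $U(x)=G^{-1}T(y)$, where $G=(1-\xi x)D^{-1}(1-\eta y)$. Moreover,
\begin{align*}
G=(D+\eta y)D^{-1}(D+\xi x)=1+\xi\eta\,yD^{-1}x=U(1+yxX).
\end{align*}
It follows that
\begin{align*}
U\tau(x)=G^{-1}U(y)=G^{-1}T(x)G,\qquad U\tau(y)=U(x)G=G^{-1}T(y)G.
\end{align*}
Since $U\tau$ and $T$ are anti-homomorphisms,
$U\tau(w)=G^{-1}T(w)G$ for all $w\in\mathfrak{h}[[X]]$. Hence
\begin{align*}
U(y\tau(w)x)=T(x)G\cdot G^{-1}T(w)G\cdot G^{-1}T(y)=T(x)T(w)T(y)=T(ywx),
\end{align*}
which is \eqref{eq:UT}.
\end{proof}

\begin{thebibliography}{99}

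\bibitem{Bradley}
D.~M.~Bradley,
Multiple $q$-zeta values,
\textit{J. Algebra} \textbf{283} (2005), 752--798.

\bibitem{BRS}
F.~J.~van de Bult, E.~M.~Rains and J.~V.~Stokman,
Properties of generalized univariate hypergeometric functions,
\textit{Comm. Math. Phys.} \textbf{275} (2007), 37--95.

\bibitem{HMOS}
M.~Hirose, H.~Murahara, T.~Onozuka and N.~Sato,
Linear relations of Ohno sums of multiple zeta values,
arXiv:1910.07740.

\bibitem{HSS}
M.~Hirose, N.~Sato and S.~Seki,
The connector for double Ohno relation,
arXiv:2006.09036.

\bibitem{IKZ}
K.~Ihara, M.~Kaneko and D.~Zagier,
Derivation and double shuffle relations for multiple zeta values,
\textit{Compos. Math.} \textbf{142} (2006), 307--338.

\bibitem{K}
G.~Kawashima,
A class of relations among multiple zeta values,
\textit{J. Number Theory} \textbf{129} (2009), 755--788.

\bibitem{MSW}
T.~Maesaka, S.~Seki and T.~Watanabe,
Deriving two dualities simultaneously from a family of identities for multiple harmonic sums,
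arXiv:2402.05730.

\bibitem{N}
N.~E.~N\"orlund,
\textit{Vorlesungen \"uber Differenzenrechnung},
Springer, Berlin, 1924.

\bibitem{O}
Y.~Ohno,
A generalization of the duality and sum formulas on the multiple zeta values,
\textit{J. Number Theory} \textbf{74} (1999), 39--43.

\bibitem{OU}
J.~Okuda and K.~Ueno,
New approach to Ohno relation for multiple zeta values,
arXiv:math/0106148.

\bibitem{R}
S.~N.~M.~Ruijsenaars,
First order analytic difference equations and integrable quantum systems,
\textit{J. Math. Phys.} \textbf{38} (1997), 1069--1146.

\bibitem{SY}
S.~Seki and S.~Yamamoto,
A new proof of the duality of multiple zeta values and its generalizations,
\textit{Int. J. Number Theory} \textbf{15} (2019), 1261--1265.

\bibitem{T3}
Y.~Takeyama,
Derivations on the algebra of multiple harmonic $q$-series and their applications,
arXiv:1806.04837.

\bibitem{T}
Y.~Takeyama,
A new deformation of multiple zeta value,
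arXiv:2406.19641.

\bibitem{T2}
Y.~Takeyama,
An identity for generating series of deformations of multiple zeta values
within an algebraic framework,
arXiv:2506.16131.

\bibitem{TT}
Y.~Takeyama and Y.~Tsuruta,
Applications of a formula of Maesaka--Seki--Watanabe type for multiple harmonic $q$-sums,
arXiv:2606.02123.

\bibitem{Tsuruta}
Y.~Tsuruta,
Maesaka--Seki--Watanabe's formula for multiple harmonic $q$-sums,
arXiv:2406.07930.

\end{thebibliography}

\end{document}
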